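\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newcommand\up[1]{^{(#1)}}
\newcommand\eps{\varepsilon}

\title{Ramsey Numbers of Wheels and Stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{wheel} $W_n$ is obtained from a cycle of length $n$ by adding a vertex adjacent to all of it. Its Ramsey number is known to be linear in $n$, but the leading constant has remained open. We settle this problem for odd wheels by proving that $r(W_n)=3n+1$ for all large odd $n$, and we show that every nearly extremal coloring is close to tripartite. For even $n$, we improve the upper bound to $(3-c)n$. Finally, we show that if the hub is replaced by a clique of fixed order $k\geq 4$, then the Ramsey number is $2^kn+o(n)$. The proofs build on the approach of Conlon, Fox, and Wigderson to the Ramsey numbers of books.
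\end{abstract}

\section{Introduction}

The \emph{Ramsey number} $r(H_1,H_2)$ is the least $N$ for which the edges of $K_N$ cannot be colored red and blue without creating a red $H_1$ or a blue $H_2$. We abbreviate $r(H,H)$ to $r(H)$. Few infinite families have known Ramsey numbers, the classical examples being paths \cite{GeGy} and cycles \cite{FaSc,Rosta}. Adding a single dominating vertex to a cycle of length $n$ gives the \emph{wheel} $W_n$, and for this graph even the asymptotics have been open.

If $n$ is odd, then $W_n$ has chromatic number four. Three disjoint red copies of $K_n$, with all edges between them blue, therefore contain no monochromatic $W_n$, so
\[
r(W_n)\geq 3n+1.
\]
Constructions of this type are optimal for a large wheel versus a fixed clique, as shown by Burr and Erd\H os \cite{BuEr} for the triangle and by Nikiforov and Rousseau \cite{NiRo} in general. In the diagonal case they are not optimal for small $n$, since $r(W_3)=r(K_4)=18$ and $r(W_5)=17$ \cite{FaMc}. For general $n$, Mao, Wang, Magnant, and Schiermeyer \cite{Mao} proved upper bounds of about $8n$ for odd $n$ and $6n$ for even $n$. The best bounds we are aware of\footnote{We quote the bounds in this paragraph from memory, and none of them is used below. We recall the last two from recent preprints of Zhang and Chen and of DeBiasio and Wimbish, respectively.} are about $16n/3$ and $4n$. Our main result is that the tripartite construction is optimal for all large odd wheels.

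\begin{thm}\label{thm:exact}
There is an $n_0$ such that, whenever $n\geq \ell\geq n_0$,
\[
r(W_\ell,W_n)\leq 3n+1,
\]
with equality if $\ell$ is odd. In particular, $r(W_n)=3n+1$ for all odd $n\geq n_0$.
\end{thm}

We deduce this from a stability theorem. Call a coloring of $K_N$ \emph{$\theta$-tripartite} if one of the two colors can be turned into a balanced complete tripartite graph by recoloring at most $\theta N^2$ edges.

\begin{thm}\label{thm:stability}
For every $\theta>0$, there are $\eps>0$ and $n_0$ such that the following holds whenever $n_0\leq n_R,n_B\leq n$ and $|N-3n|\leq\eps n$. Every coloring of $K_N$ with no red $W_{n_R}$ and no blue $W_{n_B}$ is $\theta$-tripartite.
\end{thm}

Even wheels are tripartite, so Theorem \ref{thm:stability} also gives $r(W_n)\leq(3-c)n$ for all large even $n$, where $c>0$ is absolute. We do not determine the asymptotics for even $n$.

Our method comes from the study of the \emph{book} $B_n\up k$, the join of $K_k$ with $n$ independent vertices. Conlon \cite{Conlon} proved that $r(B_n\up k)=2^kn+o_k(n)$, matching the random lower bound. Conlon, Fox, and Wigderson \cite{CFW} simplified his proof by using a regular partition whose parts are also regular with themselves. They assign each part its majority color and, by averaging an analytic inequality, play the cliques inside a part against the cliques of the opposite color running between parts.

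We apply this idea to the \emph{generalized wheel} $W_n\up k$, the join of $K_k$ with a cycle of length $n$. Since $B_n\up k\subseteq W_n\up k$, our last result strengthens Conlon's theorem for $k\geq4$: at no asymptotic cost, the pages of the book can be required to span a cycle of the same color.

\begin{thm}\label{thm:general}
For every $k\geq4$,
\[
r(W_n\up k)=2^kn+o_k(n).
\]
\end{thm}

Several other ingredients have earlier sources. Finding cycles through connected matchings is an idea of \L uczak \cite{Luczak}. The observation that a large neighborhood with no large matching contains a clique of the other color is central to the work of Chen, Yu, and Zhao \cite{ChYuZh} on fans (see also \cite{DeWi,DvMe}). Partitions into pieces with a color of their own were used for powers of paths in \cite{ABS,AMRS}.

In Section \ref{sec:tools}, we reduce our problems to statements about small weighted colorings with loops. Section \ref{sec:general} contains the proof of Theorem \ref{thm:general}, which is the closest to the argument for books. We prove Theorem \ref{thm:stability} in Section \ref{sec:stability} and Theorem \ref{thm:exact} in Section \ref{sec:exact}. We close with some open problems, and an appendix contains a routine embedding argument.

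\subsection{Notation and terminology}

A \emph{coloring} is a red/blue edge coloring of a complete graph. The letter $c$ usually stands for one of the colors $R$ and $B$, and $d_c(X,Y)$ is the proportion of pairs in $X\times Y$ that are edges of color $c$. A pair $(X,Y)$ is \emph{$\eta$-regular} if its density changes by at most $\eta$ on passing to any subsets of sizes at least $\eta|X|$ and $\eta|Y|$. We allow $X=Y$. Auxiliary graphs may have loops, and a loop counts as an odd cycle. We ignore rounding where it is immaterial and, in particular, treat the parts of an equitable partition as having equal size.

\section{Regularity tools and templates}\label{sec:tools}

We use the following form of the regularity lemma, together with the standard counting lemma.

\begin{lem}[{\cite[Lemma 2.1]{CFW}}]\label{lem:reg}
For all $\eta>0$ and $M_0$, there is an $M$ such that every sufficiently large graph has an equitable partition $V_1\sqcup\dots\sqcup V_m$, with $M_0\leq m\leq M$, in which each $(V_i,V_i)$ is $\eta$-regular and each $V_i$ lies in at most $\eta m$ pairs that are not $\eta$-regular.
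\end{lem}

\begin{lem}[{see \cite[Lemma 2.5]{CFW}}]\label{lem:count}
If $V_1,\dots,V_k$ are vertex sets, possibly with repetitions, and all pairs $(V_i,V_j)$ with $i<j$ are $\eta$-regular, then the proportion of tuples in $V_1\times\dots\times V_k$ that form a clique is within $\eta\binom k2$ of $\prod_{i<j}d(V_i,V_j)$.
\end{lem}

A \emph{cover} of a graph is a function $f$ from its vertices to $\{0,1,2\}$ with $f(u)+f(v)\geq2$ for every edge $uv$. In particular, $f(v)\geq1$ if $v$ has a loop. Covers are dual to fractional matchings, so the next lemma is a version of the connected matching method. We prove it in the appendix.

\begin{lem}\label{lem:cycle}
Let $0<\rho<1$ and $0<\eta\leq\rho^2/20$, and let $s$ be large in terms of $\eta$ and $m$. Let $V_1,\dots,V_m$ be disjoint sets of $s$ vertices in a graph. Suppose that $K$ is a connected non-bipartite graph on a subset of $[m]$ such that $(V_i,V_j)$ is $\eta$-regular with density at least $\rho$ for every edge $ij$ of $K$. For $j\in K$, let $U_j\subseteq V_j$ have size at least $\rho s$. If
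\[
\sum_{j\in K}f(j)|U_j|\geq n+5\rho ms
\]
for every cover $f$ of $K$, then $\bigcup_jU_j$ contains a cycle of every length between $3m$ and $n$.
\end{lem}

Our structural arguments are much cleaner without irregular pairs, so we will carry them out in the following setting.

\begin{Def}
A \emph{template} is a finite set $V$, with a measure $\mu$ giving all vertices the same positive mass and symmetric functions $p_R,p_B:V^2\to[0,1]$ such that $p_R+p_B=1$ and $p_R(x,x)\in\{0,1\}$ for all $x$. It is \emph{plain} if $p_R$ takes only the values $0$ and $1$.
\end{Def}

All integrals are with respect to $\mu$. A pair $xy$ is \emph{fully $c$} if $p_c(x,y)=1$, and the \emph{color of a vertex} $x$ is the color $c$ with $p_c(x,x)=1$. A \emph{$c$-clique} is a set in which all pairs, including loops, are fully $c$. The \emph{$c$-graph} consists of the pairs and loops with $p_c>0$. A \emph{$c$-spine} is a tuple $\sigma=(x_1,\dots,x_k)$, possibly with repetitions, such that $p_c(x_i,x_j)>0$ for all $i\neq j$. Its \emph{weight function} is
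\[
w_\sigma(y)=\prod_{i=1}^kp_c(x_i,y),
\]
and its \emph{link} is the subgraph of the $c$-graph induced on $\{y:w_\sigma(y)>0\}$.

\begin{Def}
A template is \emph{$k$-free} if, for every spine $\sigma$ of length $k$ in either color, every non-bipartite component $K$ of its link has a cover $f$ with $\int_Kfw_\sigma\leq1$.
\end{Def}

One unit of mass should be thought of as $n$ vertices. We write $t_c(K_j)$ for the average of $\prod_{a<b}p_c(x_a,x_b)$ over $V^j$. For a coloring of $K_N$, the same symbol denotes the proportion of $j$-tuples forming a clique of color $c$.

\begin{lem}\label{lem:transfer}
For all $k\geq1$ and $\delta>0$, there is an $n_0$ such that the following holds whenever $n_0\leq n_R,n_B\leq n\leq N\leq2^{k+1}n$. If a coloring of $K_N$ has no red $W_{n_R}\up k$ and no blue $W_{n_B}\up k$, then there is a $k$-free template with $\mu(V)\geq N/n-\delta$ whose densities $t_c(K_2)$ and $t_c(K_4)$ are within $\delta$ of those of the coloring. If $k=1$, the template may be taken to be plain.
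\end{lem}

\begin{proof}
We first find suitable covers in a reduced graph and then remove the irregular pairs by sampling. Choose constants $\delta,1/k\gg\gamma\gg1/L\gg\eta\gg1/n_0$, where $1/\gamma$ and $L$ are integers. Apply Lemma \ref{lem:reg} to the red graph with parameters $\eta/2$ and $M_0=1/\eta$, obtaining parts $V_1,\dots,V_m$ of size $s=N/m$. The regular pairs, including all $(V_i,V_i)$, are then $\eta$-regular in both colors.

For a regular pair with $i\neq j$, let $p_R(i,j)$ be $d_R(V_i,V_j)$ rounded to the nearest multiple of $\gamma$, and let $p_B(i,j)=1-p_R(i,j)$. For an irregular pair, set both values to $0$. Set $p_c(i,i)=1$ for a majority color $c$ of $V_i$ and $0$ for the other color. Whenever $p_c(i,j)>0$, the pair $(V_i,V_j)$ is regular and has density at least $\gamma/2$ in color $c$. We define $c$-graphs, spines, and weight functions on $[m]$ as for templates.

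Fix a $c$-spine $\sigma=(x_1,\dots,x_k)$ in $[m]$. If $w_\sigma(j)>0$, call a tuple in $\prod_iV_{x_i}$ \emph{typical for $j$} if it has at least $s\prod_i(d_c(V_{x_i},V_j)-\eta)$ common neighbors of color $c$ in $V_j$. Applying regularity once for each coordinate shows that at most $k\eta s^k$ tuples are not typical for $j$. By Lemma \ref{lem:count}, at least $\frac12(\gamma/2)^{k^2}s^k$ tuples are cliques of color $c$, so a random such clique fails to be typical for $j$ with probability at most $\eta^{2/3}$. By Markov's inequality and a union bound, some clique $Q_\sigma$ fails for at most $\sqrt\eta m$ values of $j$, none of which occurs in $\sigma$.

Let $J_\sigma$ be the set of $j$ with $w_\sigma(j)>0$ for which $Q_\sigma$ is typical, and let $U_j$ be the common neighborhood of $Q_\sigma$ in $V_j$ in color $c$. For $j\in J_\sigma$ we have $|U_j|\geq(\gamma/4)^ks$, and if $j$ does not occur in $\sigma$ we also have $|U_j|\geq(w_\sigma(j)-k\gamma)s$. The union of these sets has no cycle of color $c$ and length $n_c$. By Lemma \ref{lem:cycle} with $\rho=(\gamma/4)^k$, each non-bipartite component $K$ of the $c$-graph on $J_\sigma$ therefore has a cover $f_K$ with $\sum_jf_K(j)|U_j|\leq n+2\gamma N$. Extending $f_K$ by zero, we get
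\[
\frac1m\sum_{j=1}^mf_K(j)w_\sigma(j)\leq\frac nN+2\gamma+2k\gamma+\frac{2k}m\leq\frac nN+5k\gamma=:\nu.
\]
The functions $f_Kw_\sigma$ take values in $[0,2]$ and have disjoint supports. Repeatedly replace two of them by their sum, as long as the sum has mean at most $\nu$. At the end, all but at most one have mean greater than $\nu/2$, so at most $4/\nu+1\leq2^{k+4}$ functions remain.

Now choose $y_1,\dots,y_L\in[m]$ uniformly and independently. We claim that the following statements hold simultaneously with positive probability.
\begin{enumerate}
\item The $y_b$ are distinct and all pairs among them are regular.
\item For every spine $\sigma$ in the sample, each $y_b$ with $w_\sigma(y_b)>0$ lies in $J_\sigma$.
\item For every such $\sigma$ and every $K$ as above, $\sum_bf_K(y_b)w_\sigma(y_b)\leq(\nu+2\gamma)L$.
\item The densities $t_c(K_2)$ and $t_c(K_4)$ of the sample are within $\delta$ of those of the coloring.
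\end{enumerate}
The first two fail with probability at most $2L^2\eta+2L^{k+1}\sqrt\eta$. For the third, fix the color and the positions of $\sigma$ in the sample and condition on the entries in these positions. They contribute at most $2k\leq\gamma L$ to the sum. Hoeffding's inequality, applied to each merged function and the remaining entries, bounds the total failure probability by $2L^k2^{k+4}e^{-\gamma^2L/2}$. For the fourth, Lemma \ref{lem:count} shows that the sample densities have the correct means up to $O(\gamma)$, and their variances are $O(1/L)$. This proves the claim.

Give each $y_b$ mass $1/((\nu+2\gamma)L)$. By the first statement we obtain a template, of total mass $1/(\nu+2\gamma)\geq N/n-\delta$. By the second, a non-bipartite component of one of its links lies inside one of the components $K$. By the third, the template is $k$-free.

If $k=1$, we also make each sampled pair of distinct vertices fully red with probability $p_R$ and fully blue otherwise, independently. This can only shrink the $c$-graphs. Conditional on $\sigma$, the other terms of each sum in the third statement remain independent, with the same means and range, and the estimates for the fourth statement are also unchanged. Thus we obtain a plain template.
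\end{proof}

Regularity within the parts is exploited as follows. For a vertex $x$ of color $c$ in a $k$-free template, let
\[
F(x)=\{y:p_c(x,y)=1\}.
\]
The tuple $(x,\dots,x)$ is a $c$-spine with weight $1$ on $F(x)$. Its link is connected and non-bipartite, since $x$ has a loop and is adjacent to every vertex of the link. Hence the $c$-graph on $F(x)$ has a cover $f$ with $\int_{F(x)}f\leq1$, which we call a \emph{cover at $x$}.

We describe a cover by the sets $(I,C,S)$ on which it equals $0$, $1$, and $2$. For a cover of an induced subgraph of the red graph, $I$ is a blue clique and is fully blue to $C$. Here and below, every statement also holds with the colors exchanged.

\begin{lem}\label{lem:basic}
The following hold in every $k$-free template.
\begin{enumerate}
\item[(a)] Let $I$ be a non-empty red clique and suppose that $I,C,D$ are disjoint and fully red to one another. Then $\mu(I\cup C\cup D)\leq1$, $\mu(I\cup C)\leq\frac12$, or $\mu(I\cup D)\leq\frac12$. In particular, either $\mu(I\cup C)\leq1$ or $\mu(I)\leq\frac12$, and every monochromatic clique has mass at most $1$.
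\item[(b)] If $x$ is red, then $\mu(F(x))\leq\frac32$ and the red vertices of $F(x)$ have total mass at most $1$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take a cover at a vertex of $I$. It is at least $1$ on $I$. Either it is at least $1$ on $C\cup D$ too, or it vanishes somewhere on $D$ and equals $2$ on $I\cup C$, or it vanishes somewhere on $C$ and equals $2$ on $I\cup D$.

For (b), let $(I,C,S)$ be a cover at $x$, so that $\mu(C)+2\mu(S)\leq1$. All red vertices of $F(x)$ lie in $C\cup S$. By (a), $\mu(I\cup C)\leq1$ or $\mu(I)\leq\frac12$, and in either case $\mu(F(x))\leq\frac32$.
\end{proof}

\section{A proof of Theorem \ref{thm:general}}\label{sec:general}

A component of a link may have total weight greater than $1$ without giving a wheel. The key observation is that this is no longer possible once the weights are truncated at $\frac12$.

\begin{lem}\label{lem:cap}
If $K$ is a component of the link of a spine $\sigma$ in a $k$-free template, then
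\[
\int_K\min\{w_\sigma,\tfrac12\}\leq1.
\]
\end{lem}

\begin{proof}
Suppose that $\sigma$ is blue. If $K$ is bipartite, then it is the union of two red cliques, so $\mu(K)\leq2$ and we are done. Otherwise, it has a cover $(I,C,S)$ with $\int_Cw_\sigma+2\int_Sw_\sigma\leq1$, and we may assume that $I\neq\varnothing$. If $\mu(I\cup C)\leq1$, the integral is at most $\frac12+\int_Sw_\sigma\leq1$.

In the remaining case, Lemma \ref{lem:basic} gives $\mu(I)\leq\frac12$ and $\mu(I\cup C)\leq\frac32$, since $I\cup C\subseteq F(y)$ for any $y\in I$. Using $\min\{w,\frac12\}\leq\frac w2+\frac14$ on $C$, we bound the integral by
\[
\int_Sw_\sigma+\frac12\int_Cw_\sigma+\frac{\mu(I\cup C)+\mu(I)}4\leq1.\qedhere
\]
\end{proof}

The analytic inequality behind the book theorem, \cite[Lemma 3.4]{CFW} (see also \cite[Lemma 8]{Conlon}), states that $\prod_ib_i+\frac1k\sum_i(1-b_i)^k\geq2^{1-k}$ for all $b_1,\dots,b_k\in[0,1]$. For $k\geq4$, it survives truncation:
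\begin{equation}\label{eq:cap}
\min\Big\{\prod_{i=1}^kb_i,\frac12\Big\}+\frac1k\sum_{i=1}^k\min\Big\{(1-b_i)^k,\frac12\Big\}\geq2^{1-k}.
\end{equation}
Indeed, if any term is truncated, then the left-hand side is at least $\frac1{2k}\geq2^{1-k}$. It remains to deal with disconnected links, which we do by choosing the spine at random.

\begin{proof}[Proof of Theorem \ref{thm:general}]
The lower bound follows from $r(W_n\up k)\geq r(B_n\up k)\geq2^kn-o_k(n)$. By Lemma \ref{lem:transfer}, it suffices for the upper bound to show that every $k$-free template has $\mu(V)\leq2^k$.

Suppose not. We may assume that the set $A$ of red vertices has $\mu(A)>2^{k-1}\geq2k$. Let $q$ be the largest number of vertices having total mass at most $1$. By Lemma \ref{lem:basic}(b), the loopless graph of fully red pairs in $A$ has maximum degree less than $q$. The Hajnal--Szemer\'edi theorem \cite{HaSz} says that such a graph can be partitioned into $q$ independent sets whose sizes differ by at most one. As $\mu(A)>k$, each has at least $k$ vertices. Choose one of them with probability proportional to its size and then choose distinct $x_1,\dots,x_k$ from it uniformly at random. Then $\sigma=(x_1,\dots,x_k)$ is a blue spine of red vertices, the analogue of a good configuration in \cite{CFW}, and each $x_i$ is uniform in $A$.

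Let $Z$ be the set of vertices that are fully red to at least a quarter of $A$. We claim that any two vertices $y,y'\notin Z$ in the link of $\sigma$ lie in the same component. The vertices of $A$ outside the link belong to $\bigcup_iF(x_i)$, so they have mass at most $k<\mu(A)/2$. Those that are fully red to $y$ or $y'$ have mass less than $\mu(A)/2$. Any other vertex of $A$ is a common neighbor of $y$ and $y'$ in the link, which proves the claim.

Applying Lemma \ref{lem:cap} to $\sigma$ and to the red spines $(x_i,\dots,x_i)$, we find that
\[
\Phi(y)=\mathbf 1_{y\notin Z}\min\Big\{\prod_{i=1}^kp_B(x_i,y),\frac12\Big\}+\frac1k\sum_{i=1}^k\min\Big\{p_R(x_i,y)^k,\frac12\Big\}
\]
always satisfies $\int_V\Phi\leq2$. If $y\notin Z$, then $\Phi(y)\geq2^{1-k}$ by \eqref{eq:cap}. If $y\in Z$, then each $x_i$ is fully red to $y$ with probability at least $\frac14$, so $\mathbb E[\Phi(y)]\geq\frac18\geq2^{1-k}$. Taking expectations gives $2^{1-k}\mu(V)\leq2$, a contradiction.
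\end{proof}

\section{Stability}\label{sec:stability}

We turn to Theorem \ref{thm:stability}. Throughout this section, $\eps>0$ is sufficiently small and $V$ is a plain $1$-free template with $\mu(V)=3-\eps$. Every pair is now simply red or blue. We write $N_c(v)$ for the neighborhood of $v$ in color $c$, which contains $v$ if $v$ has color $c$. Thus, $F(v)$ is the neighborhood of $v$ in its own color, and we let $T(v)=V\setminus F(v)$ be its neighborhood in the other color.

The plan is to describe all neighborhoods of mass greater than $\frac32$, to use this description to find one clique of mass close to $1$, and then to show that one such clique forces two more.

\subsection{Large neighborhoods}

We call $N_c(v)$ \emph{split} if each of its components in color $c$ has mass at most $1$.

\begin{lem}\label{lem:types}
If $\mu(N_B(v))>\frac32$ and $N_B(v)$ is not split, then $N_B(v)=P\sqcup Q\sqcup D$, where $P$ and $Q$ are red cliques, $P\cup Q$ is a blue component of $N_B(v)$, and $\mu(P\cup D),\mu(Q\cup D)\leq1$. In particular, $\mu(P),\mu(Q)\geq\mu(N_B(v))-1>\frac12$.
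\end{lem}

\begin{proof}
Let $K$ be a blue component of mass greater than $1$, and let $D=N_B(v)\setminus K$, which is fully red to $K$. Suppose that $K$ is not bipartite, and take a cover $(I,C,S)$ with $\mu(C)+2\mu(S)\leq1$. Then $I\neq\varnothing$ and $\mu(I\cup C)>\frac12$. By Lemma \ref{lem:basic}(a), $\mu(I\cup C\cup D)\leq1$ or $\mu(I\cup D)\leq\frac12$. Either alternative gives $\mu(N_B(v))\leq\frac32$, a contradiction.

Hence $K$ is the disjoint union of red cliques $P$ and $Q$, with $\mu(P)>\frac12$, say. Lemma \ref{lem:basic}(a) gives $\mu(P\cup D)\leq1$. It follows that $\mu(Q)>\frac12$, so $\mu(Q\cup D)\leq1$ as well.
\end{proof}

The next lemma limits the number of red edges leaving a large red clique.

\begin{lem}\label{lem:leak}
Let $X$ be a red clique with $\mu(X)>\frac12$, let $D$ be a disjoint set that is fully red to $X$, and put $\alpha=1-\mu(X\cup D)\geq0$. If $H$ is the set of $z\notin X\cup D$ with $\mu(N_R(z)\cap X)>\alpha$, then
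\[
\int_H\mu(N_R(z)\cap X)\,d\mu(z)\leq\alpha\mu(X).
\]
\end{lem}

\begin{proof}
Let $f$ be a cover at some $x\in X$. It is at least $1$ on $X$. It is also at least $1$ on $D$, since otherwise it would equal $2$ on all of $X$. Therefore, the part of $X$ on which $f=2$ has mass at most $\alpha$, which forces $f\geq1$ on $H\cap F(x)$. It follows that $\mu(H\cap F(x))\leq\alpha$, and we integrate this over $x\in X$.
\end{proof}

\subsection{Finding a large clique}

\begin{lem}\label{lem:clique}
There is a monochromatic clique of mass at least $1-2\sqrt\eps$.
\end{lem}

\begin{proof}
Suppose not. Call $x$ \emph{heavy} if $\mu(F(x))>1$. Consider a heavy vertex $x$, say red, with $\mu(F(x))=1+e$, and let $(I,C,S)$ be a cover at $x$. Since $\mu(C)+2\mu(S)\leq1$, the blue clique $I$ satisfies
\begin{equation}\label{eq:I}
\mu(I)\geq e+\mu(S).
\end{equation}

We first show that some monochromatic clique has mass at least $2e$. If $\mu(I\cup C)\leq1$, then $\mu(S)\geq e$ and $I$ will do. Otherwise, a cover at a vertex of $I$ must vanish on a non-empty part $I'$ of $I\cup C$. This part is a red clique inside $C$, so the cover equals $2$ on $I$. Hence
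\[
1\geq2\mu(I)+\mu(C)-\mu(I')=2(1+e)-\mu(C)-2\mu(S)-\mu(I')\geq1+2e-\mu(I'),
\]
and $I'$ will do. It follows that $e<\frac12-\eps$. Thus $\mu(T(v))>\frac32$ for every vertex $v$, heavy or not. For $y\in I$, we have $T(y)\cap F(x)\subseteq S$ and $\mu(S)\leq\frac12$, so
\begin{equation}\label{eq:U}
\mu(T(x)\cap T(y))>1\qquad\text{for all }y\in I.
\end{equation}

Next, we show that every $T(x)$ is split. Suppose instead that $x$ is red and that $T(x)=P\sqcup Q\sqcup D$ as in Lemma \ref{lem:types}, with $\mu(P)\geq\mu(Q)$. Put $\alpha=1-\mu(P\cup D)$ and $\beta=1-\mu(Q\cup D)$, so that $0\leq\alpha\leq\beta$. Then $\mu(F(x))=1+e$, where
\begin{equation}\label{eq:e}
e=\alpha+\beta+\mu(D)-\eps.
\end{equation}
If $e\leq0$, then $\mu(Q)\geq1-\eps$, contrary to our assumption. So $x$ is heavy and we may take $I$ as above.

For $y\in I$, let $a(y)$ and $b(y)$ be the masses of its red neighborhoods in $P$ and $Q$. By \eqref{eq:U},
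\[
a(y)+b(y)>1-\mu(D)=\mu(Q)+\beta.
\]
In particular, $a(y)>\beta\geq\alpha$, and either $a(y)>\mu(Q)$ or $b(y)>\beta$. In both cases,
\[
\frac{a(y)}{\mu(Q)}+\frac{b(y)\mathbf 1_{b(y)>\beta}}{1-\mu(D)}>1.
\]
We integrate over $I$, using \eqref{eq:I} and applying Lemma \ref{lem:leak} to $(P,D)$ and $(Q,D)$. Since $\mu(P)=\mu(Q)+\beta-\alpha$ and $\mu(Q)>\frac12$, we get
\[
e\leq\frac{\alpha\mu(P)}{\mu(Q)}+\frac{\beta\mu(Q)}{1-\mu(D)}
=\alpha+\frac{\alpha(\beta-\alpha)}{\mu(Q)}+\beta-\frac{\beta^2}{1-\mu(D)}\leq\alpha+\beta-\frac{\beta^2}2.
\]
Together with \eqref{eq:e}, this gives $\mu(D)+\beta^2/2\leq\eps$. But then $\mu(Q)\geq1-\sqrt{2\eps}-\eps\geq1-2\sqrt\eps$, a contradiction.

So every $T(v)$ is split. Any vertex set is connected in at least one of the two colors, so it follows that
\begin{equation}\label{eq:U2}
\mu(T(x)\cap T(y))\leq1\qquad\text{whenever $x$ is red and $y$ is blue.}
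\end{equation}
Comparing this with \eqref{eq:U}, we see that no vertex is heavy. Therefore, $\mu(T(v))\geq2-\eps$ for all $v$.

Finally, let $x$ be any vertex, say red. Every $z\in T(x)$ has $\mu(N_R(z)\cap T(x))\leq1$. This follows from \eqref{eq:U2} if $z$ is blue, and from $\mu(F(z))\leq1$ if $z$ is red. Hence each blue component of $T(x)$ has mass between $1-\eps$ and $1$, and each of its vertices is red to a part of it of mass at most $\eps$. The symmetric statement holds for blue vertices.

Let $K_1$ and $K_2$ be distinct blue components of $T(x)$. If some $z\in K_1$ were blue, then $K_2\subseteq T(z)$ would meet one of the at most three red components of $T(z)$ in a set of mass at least $(1-\eps)/3$. Within this set, both neighborhoods of any vertex would have mass at most $\eps$, which is absurd. So all vertices of $K_1$ are red. Take a blue edge $zz'$ in $K_1$. Both $F(z)$ and $F(z')$ contain $K_2$, so their union has mass at most $1+\eps$. The common blue neighborhood of $z$ and $z'$ therefore has mass at least $2-2\eps$. It lies in the blue component of $T(z)$ containing $z'$, so $T(z)$ is not split. This contradiction completes the proof.
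\end{proof}

\subsection{From one clique to three}

\begin{lem}\label{lem:three}
Let $\eps\leq\xi\leq10^{-5}$. If there is a red clique $X$ with $\mu(X)\geq1-\xi$, then $t_B(K_2)\geq\frac23-O(\xi)$ and $t_B(K_4)=O(\xi)$.
\end{lem}

\begin{proof}
By Lemma \ref{lem:leak} with $D=\varnothing$, any red clique $X'$ of mass $1-\alpha>\frac12$ satisfies
\begin{equation}\label{eq:leak}
\int_{V\setminus X'}\mu(N_R(z)\cap X')\,d\mu(z)\leq\alpha\mu(V)+\alpha\leq4\alpha.
\end{equation}
Hence some $x\in X$ has $\mu(F(x)\setminus X)\leq5\xi$, and so $\mu(T(x))\geq2-6\xi$.

If $T(x)$ is not split, then Lemma \ref{lem:types} gives two more red cliques $P$ and $Q$, each of mass at least $1-6\xi$. The cliques $X,P,Q$ are disjoint and cover all but $O(\xi)$ of the mass. Every blue $K_4$ uses a vertex outside them and, by \eqref{eq:leak}, the red density between them is $O(\xi)$. This gives both conclusions.

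It remains to rule out the possibility that $T(x)$ is split. Let
\[
Y=\{z\in T(x):\mu(N_R(z)\cap X)\leq0.01\}.
\]
By \eqref{eq:leak}, $\mu(Y)\geq2-406\xi\geq1.98$. We claim that $Y_z=N_B(z)\cap Y$ has mass at most $0.55$ for every $z\in Y$.

Suppose not. Any two vertices of $Y_z$ have a common blue neighborhood of mass at least $0.96$ in $N_B(z)\cap X$. Thus $Y_z$ lies in a single blue component of $N_B(z)$, of mass greater than $\frac32$. By Lemma \ref{lem:types}, this component is bipartite. The vertices of $Y_z$ have common neighbors in it, so they lie on the same side and form a red clique. On the other hand, $Y_z$ lies in one blue component of the split set $T(x)$, so it is fully red to a disjoint set of mass at least $0.98$. This contradicts Lemma \ref{lem:basic}(a) and proves the claim.

Now fix $z\in Y$ and put $U=N_R(z)\cap Y$. Then $\mu(U)\geq1.43$, and each vertex of $U$ is blue to a part of $U$ of mass at most $0.55$. Any two vertices of $U$ therefore have a common red neighbor in $U$, so $U$ lies in a non-bipartite red component of $N_R(z)$. A cover of this component is either at least $1$ on all of $U$ or equal to $2$ on a set of mass at least $0.88$. In both cases its integral exceeds $1$, which is impossible in a $1$-free template.
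\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stability}]
Let $\eps$ be small in terms of $\theta$. Lemma \ref{lem:transfer} with $\delta=\eps$ gives a plain $1$-free template of mass at least $3-2\eps$. Scaling down $\mu$ preserves both $1$-freeness and the densities, so we may assume that the mass equals $3-2\eps$. We apply Lemmas \ref{lem:clique} and \ref{lem:three} with $2\eps$ in place of $\eps$. After exchanging the colors if necessary, we find that the template, and hence the original coloring, has
\[
t_B(K_2)\geq\tfrac23-O(\sqrt\eps)\qquad\text{and}\qquad t_B(K_4)=O(\sqrt\eps).
\]
By the graph removal lemma (see \cite{KSSS}), the blue graph can be made $K_4$-free by deleting $o(N^2)$ edges, where the $o(\cdot)$ refers to $\eps\to0$ and $N\to\infty$. The Erd\H os--Simonovits stability theorem \cite{Sim} says that a $K_4$-free graph with $N^2/3-o(N^2)$ edges differs from a balanced complete tripartite graph in $o(N^2)$ pairs. Thus, the coloring is $\theta$-tripartite.
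\end{proof}

\section{The exact result}\label{sec:exact}

In a nearly tripartite coloring, a single misplaced blue edge creates odd wheels. Once such edges are excluded, an averaging argument finds a red wheel.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
For odd $\ell$, three blue copies of $K_n$ with red edges between them give the lower bound. For the upper bound, suppose that a coloring of $K_{3n+1}$ has no red $W_{n_R}$ and no blue $W_{n_B}$, where $n_0\leq n_R,n_B\leq n$. This hypothesis is symmetric in the colors. By Theorem \ref{thm:stability}, we may therefore assume that the coloring is $\theta$-tripartite in blue, where $\theta$ is much smaller than $\gamma=0.01$.

Move every vertex that meets more than $\sqrt\theta(3n+1)$ recolored edges into a set $V_0$. We obtain a partition $V_0\sqcup V_1\sqcup V_2\sqcup V_3$ with $|V_0|\leq\gamma n$ and $\big||V_i|-n\big|\leq\gamma n$ for $i=1,2,3$. Each vertex of $V_i$ has at most $\gamma n$ red neighbors in the other two large parts.

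For any $h\in V_3$, the sets $N_B(h)\cap V_1$ and $N_B(h)\cap V_2$ have size at least $(1-2\gamma)n$, and each vertex of one is blue to all but $\gamma n$ vertices of the other. In this blue bipartite graph, even after deleting a vertex, we can greedily find a cycle of any even length between $4$ and $n$. We can also join any two vertices on opposite sides by a path of any odd length between $3$ and $n$. In particular, $n_B$ is odd.

We claim that a vertex $w$ with at least $n/3$ blue neighbors in each of two large parts has no blue neighbor in the third. Indeed, suppose that these parts are $V_2$ and $V_3$ and that $w$ is blue to $u\in V_1$. Choose $h\in V_3$ blue to $u$ and $w$, and then $v\in V_2$ blue to $h$ and $w$. A path of length $n_B-2$ from $u$ to $v$ as above, avoiding $w$, closes up through $w$ to a blue cycle of length $n_B$ in $N_B(h)$. This is a blue $W_{n_B}$, so the claim holds.

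It follows that $V_1$, $V_2$, and $V_3$ are red cliques. Say that $w\in V_0$ is \emph{attached} to $V_i$ if $d_R(\{w\},V_i)\geq\frac12$. Let $a_i(w)$ be this density if $w$ is attached to $V_i$, and $0$ otherwise. By the claim, $w$ is either attached to two parts or completely red to one, so $\sum_ia_i(w)\geq1$. Therefore,
\[
\sum_{i=1}^3\Big(|V_i|+\sum_{w\in V_0}a_i(w)\Big)\geq3n+1,
\]
and the $i$th summand exceeds $n$ for some $i$.

By averaging, there is a vertex $h\in V_i$ whose set $A\subseteq V_0$ of red neighbors attached to $V_i$ satisfies $|V_i|+|A|\geq n+1$. Its red neighborhood contains the clique $V_i\setminus\{h\}$ and the at most $\gamma n$ vertices of $A$, each with at least $n/3$ red neighbors in that clique. We may give each vertex of $A$ two private red neighbors in the clique. Hence, for any $A'\subseteq A$, the set $(V_i\setminus\{h\})\cup A'$ has a spanning red cycle. Shorter cycles lie inside the clique, so $N_R(h)$ contains red cycles of all lengths from $3$ to $n$. This gives a red $W_{n_R}$, a contradiction.
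\end{proof}

The construction of even blue wheels in this proof works equally well on $(3-c)n$ vertices for a small absolute constant $c>0$. This proves the bound for even wheels stated in the introduction.

\section{Conclusion}

The main problem we leave open is the asymptotic value of $r(W_n)$ for even $n$. We now know that, for large even $n$,
\[
\tfrac52n-2\leq r(W_n)\leq(3-c)n.
\]
For the lower bound, which we recall from the work of DeBiasio and Wimbish mentioned earlier, take three blue cliques of order $n/2-1$ with red edges between them, and join all of them in blue to a red $K_n$. Every red degree is less than $n$, and no blue neighborhood contains a blue cycle of length $n$. We suspect that $\frac52$ is the correct constant.

It would also be interesting to know whether Theorem \ref{thm:general} holds for $k=2$ and $k=3$, where inequality \eqref{eq:cap} fails. Finally, our value of $n_0$ comes from the regularity lemma and is enormous, whereas we know of no odd $n\geq7$ with $r(W_n)\neq3n+1$.

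\appendix
\section{Proof of the embedding lemma}

\begin{proof}[Proof of Lemma \ref{lem:cycle}]
Set aside a set $R_j\subseteq U_j$ of size $\rho s$ for each $j\in K$. Consider weights $x_e\geq0$ on the edges of $K$ such that the total weight at each $j$, with loops counted twice, is at most $|U_j\setminus R_j|$. By the weighted K\H onig theorem, applied to the bipartite double cover of $K$, the maximum of $2\sum_ex_e$ equals the minimum of $\sum_jf(j)|U_j\setminus R_j|$ over all covers $f$. This is at least $n+3\rho ms$.

The linear program has at most $m$ constraints besides non-negativity, so some optimal solution has at most $m$ non-zero weights. For each edge $e=ij$ in its support, choose $X_e\subseteq U_i\setminus R_i$ and $Y_e\subseteq U_j\setminus R_j$ of size $\lfloor x_e\rfloor$, with all these sets disjoint.

Fix $\ell$ with $3m\leq\ell\leq n$. Since $K$ is connected and non-bipartite, it has a closed walk of positive length at most $3m$ that visits every vertex and has the same parity as $\ell$. Write down the corresponding cyclic sequence of sets $R_j$. For each $e=ij$ in the support, we may insert up to $\max\{0,\lfloor x_e-\rho s\rfloor\}$ copies of the block $Y_e,X_e$ after an occurrence of $R_i$. Each block adds two terms, and the total number of terms we may add is at least $2\sum_ex_e-2m(\rho s+1)\geq n$. We can therefore obtain a cyclic sequence $Z_1,\dots,Z_\ell$ in which consecutive sets lie in an $\eta$-regular pair of density at least $\rho$. Moreover, every set $Z$ in this sequence occurs at most $|Z|-\rho s+3m$ times.

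We now choose distinct vertices $v_i\in Z_i$ forming a cycle. Call a vertex \emph{available} if it has been neither chosen nor reserved. Only $\lceil\eta s\rceil$ vertices will be reserved, so each $Z_i$ always has at least $\rho s/2$ available vertices. By regularity, all but at most $\eta s$ vertices of $Z_{i-1}$, and likewise of $Z_{i+1}$, have at least $(\rho-\eta)\rho s/2\geq5\eta s$ neighbors among them.

Choose $v_1\in Z_1$ with at least $5\eta s$ neighbors in each of $Z_2$ and $Z_\ell$, and reserve a set $E$ of $\lceil\eta s\rceil$ of its neighbors in $Z_\ell$. For $i=2,\dots,\ell-2$, the vertex $v_{i-1}$ has at least $3\eta s$ available neighbors in $Z_i$, so we can choose $v_i$ among them with at least $5\eta s$ available neighbors in $Z_{i+1}$. All but at most $\eta s$ vertices of $Z_{\ell-1}$ have a neighbor in $E$. We can therefore choose an available neighbor $v_{\ell-1}\in Z_{\ell-1}$ of $v_{\ell-2}$ that has a neighbor $v_\ell\in E$, and this closes the cycle.
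\end{proof}

\end{document}
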